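\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=24mm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{An algebraic derivation of the $\W_N$ singular vector formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ridout, Siu and Wood expressed a family of singular vectors in the Fock modules
of the $\W_N$ algebras in terms of Jack and skew Jack symmetric functions. We
give a short algebraic proof of their formula, for every $N$ and all the
parameters that they allow. It uses no screening fields, twisted cycles or
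integrals, and it assumes neither the integral orthogonality of the Jack
polynomials nor any norm formula. We read the formula as a product of explicit
linear maps, one for each simple root. An identity for adding one box to a Young
diagram then shows that each map is a module homomorphism.
\end{abstract}

\maketitle

\section{Introduction}

The $\W_N$ algebras are vertex operator algebras that extend the Virasoro algebra
by fields of conformal weights $3,\dots,N$. The quantum Miura transform of Fateev
and Lukyanov \cite{FL} embeds $\W_N$ in the Heisenberg vertex algebra of rank
$N-1$, so every Fock space is a $\W_N$-module. For special highest weights, these
modules contain singular vectors of positive grade, and one would like to write
them down.

Symmetric functions are well suited to this task. For $N=2$, Mimachi and Yamada
\cite{MY} identified singular vectors with Jack functions of rectangular shape.
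Awata, Matsuo, Odake and Shiraishi \cite{AMOS} considered singular vectors for
general $N$, given as integrals of screening fields, and showed that their
projections to a rank $1$ Fock space are Jack functions. Ridout, Siu and Wood
\cite{RSW} then evaluated the unprojected vectors as sums of products of skew
Jack functions.

The derivation in \cite{RSW} rests on three inputs. The first is that the
operator product expansions of the screening fields with the Miura transform are
total derivatives. The second is the existence of the twisted cycles of Tsuchiya
and Kanie \cite{TK}, suitably normalised; see \cite{TW} for the care that this
requires at rational parameters. The third is the orthogonality of the Jack
polynomials under integration over these cycles, together with Macdonald's
formula for their norms \cite[VI.10]{Mac}.

Our aim is to prove the same result without these inputs. The coefficients in the
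formula of \cite{RSW} are products over the boxes of a Young diagram. We
\emph{define} an operator $B$ that rescales each Jack polynomial by this product.
The formula is then visibly obtained by repeating one step: substitute, multiply
by a monomial, and apply $B$. It remains to show that this step commutes with
$\W_N$, and that follows from the single identity
\[
  p_n^\perp B = B\,p_{-n}, \qquad n\ge1.
\]
For $n=1$, the identity is a comparison of two diagrams that differ by one box.
The other cases follow by taking commutators. Besides their formal properties, we
only need to know that Jack polynomials are eigenfunctions of the
Laplace--Beltrami operator, and which diagrams can occur in the Pieri rule. The
values of the Pieri coefficients never enter, and rational parameters need no
separate treatment.

Several of the ideas have precedents. The closest in spirit is the verification
of the case $N=2$ by Cai and Jing \cite[Section 5.1]{CJ}, who compute the action
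of $L_1$ and $L_2$ on a rectangular Jack function from the Laplace--Beltrami
operator and explicit Pieri coefficients. The commutator and adjoint formulae for
first order operators that we use are standard; see Lassalle
\cite[Section 4.3]{Las}. The operator $B$ is an algebraic form of the integral
transform that is alternated with the addition of rectangles in
\cite[Section 6]{AMOS}. Operators diagonal in the Jack basis also occur as vacuum
matrix elements of Virasoro intertwiners in the work of Maulik and Okounkov
\cite{MO}. Jack--Laurent polynomials and their bilinear form are studied by
Sergeev and Veselov \cite{SV}, and \eqref{eq:loop} below is an algebraic version
of the Virasoro constraints of matrix models \cite{AMOS2}. Our contribution is to
obtain the homomorphisms, and hence the formula for all $N$, directly from the
one-box identity.

Sections \ref{sec:W} and \ref{sec:sym} fix notation and collect standard facts
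about Fock spaces and symmetric functions. Section \ref{sec:B} proves the
identity above. The singular vector formula is derived in Section \ref{sec:main};
it appears as \eqref{eq:main} and is summarised in the theorem that closes that
section. Section \ref{sec:ex} works through an example. Finally, Section
\ref{sec:scr} shows that our homomorphisms equal the screening operators of
\cite{RSW}, so that their evaluation of these operators is recovered as well.

\section{The $\W_N$ algebra and its Fock spaces}\label{sec:W}

Throughout, we fix $N\ge2$ and $t\in\CC\setminus\QQ_{\le0}$. We choose $\alpha_+$
with $\alpha_+^2=1/t$ and set
\begin{equation}
  \alpha_-=-1/\alpha_+=-t\alpha_+,\qquad
  \alpha_0=\alpha_++\alpha_-=(1-t)\alpha_+.
\end{equation}
Let $\hh$ be the Cartan subalgebra of $\mathfrak{sl}(N)$, identified with its
dual so that the Gram matrix $(a^k,a^l)$ of the simple roots $a^1,\dots,a^{N-1}$
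is the Cartan matrix. We write $\omega_k$ for the fundamental weights and
$\epsilon^1,\dots,\epsilon^N$ for the weights of the defining representation, so
$a^k=\epsilon^k-\epsilon^{k+1}$.

Each $h\in\hh$ gives a field $h(w)=\sum_{n\in\ZZ}h_nw^{-n-1}$, with
$[h_m,h'_n]=m(h,h')\delta_{m+n,0}$. The Fock space of weight $\zeta\in\hh$ is
\[
  \F_\zeta=\CC[a^k_{-n}:1\le k<N,\ n\ge1]\,\ket{\zeta},\qquad
  h_n\ket{\zeta}=\delta_{n,0}(h,\zeta)\ket{\zeta}\quad(n\ge0).
\]
The functional $\bra{\zeta}$ extracts the constant term. For a linear map $E$
between two Fock spaces, $[h_n,E]$ means $h_nE-Eh_n$, and similarly for other
modes.

We shall compare such maps by the argument usually used to characterise vertex
operators \cite[Chapter 14]{Kac}.
\begin{itemize}
\item[(F1)] \emph{Let $\mathcal{E}$ be a vector space of linear maps
$\F_\zeta\to\F_{\zeta'}$ that is closed under commutators with every $h_n$. If
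$\bra{\zeta'}E\ket{\zeta}=0$ for all $E\in\mathcal{E}$, then $\mathcal{E}=0$.}
\end{itemize}
Indeed, commuting positive modes to the right shows that
$\bra{\zeta'}UE\ket{\zeta}=0$ for every product $U$ of positive modes. These
modes span the partial derivatives in the $a^k_{-n}$, so $E\ket{\zeta}=0$. The
common kernel of $\mathcal{E}$ is thus a Heisenberg submodule containing
$\ket{\zeta}$, hence is all of $\F_\zeta$.

The algebra $\W_N$ is generated by the fields $U^2(w),\dots,U^N(w)$ defined by
the Miura transform\footnote{The signs of the $\epsilon^i$ are those of
\cite[Eq.~(39)]{AMOS}. They make $U^2$ the energy-momentum tensor used throughout
\cite{RSW}. The transform displayed in Section 7 of the arXiv version of
\cite{RSW} has $-\epsilon^i$ instead, which would reverse the sign of $\alpha_0$
in $U^2$.}
\begin{equation}\label{eq:miura}
  {:}\bigl(\alpha_0\partial+\epsilon^1(w)\bigr)\cdots
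     \bigl(\alpha_0\partial+\epsilon^N(w)\bigr){:}
  =(\alpha_0\partial)^N-\sum_{j=2}^NU^j(w)(\alpha_0\partial)^{N-j}.
\end{equation}
A \emph{singular vector} is a non-zero vector that is annihilated by the positive
modes of $\W_N$ and is an eigenvector of its zero modes. Each $\ket{\zeta}$ has
these properties, and therefore so does any non-zero image of $\ket{\zeta}$ under
a $\W_N$-module homomorphism.

It is well known that homomorphisms can be recognised in rank $1$; compare
\cite[Chapter 15]{FB}. For a simple root $a=a^k$, consider the Virasoro field
$T^k(w)=\frac14{:}a(w)^2{:}+\frac{\alpha_0}{2}\partial a(w)$, whose modes are
\begin{equation}\label{eq:L}
  L^k_n=\frac14\sum_{j\in\ZZ}{:}a_ja_{n-j}{:}-\frac{\alpha_0}{2}(n+1)a_n.
\end{equation}
\begin{itemize}
\item[(F2)] \emph{Fix $k$. A linear map between Fock spaces that commutes with
all $L^k_n$, and with all $h_n$ for which $(h,a^k)=0$, is a $\W_N$-module
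homomorphism.}
\end{itemize}
To see this, put $\nabla=\alpha_0\partial+\frac12(\epsilon^k+\epsilon^{k+1})(w)$.
The $k$-th and $(k+1)$-th factors of \eqref{eq:miura} multiply to
\[
  {:}\bigl(\nabla+\tfrac12a(w)\bigr)\bigl(\nabla-\tfrac12a(w)\bigr){:}
  ={:}\nabla^2{:}-T^k(w).
\]
Now $\epsilon^k+\epsilon^{k+1}$ and all the remaining $\epsilon^i$ are orthogonal
to $a$. Each $U^j$ is therefore a sum of terms of the form $Z(w)$ or
$Z(w)\partial^mT^k(w)$, where $Z$ is built from fields orthogonal to $a$. The map
commutes with all of these.

\section{Jack functions and Laurent polynomials}\label{sec:sym}

Let $\Lambda=\CC[p_1,p_2,\dots]$ be the ring of symmetric functions, with power
sums $p_n$ and elementary symmetric functions $e_n$. It has a non-degenerate
symmetric bilinear form for which $\ip{1,1}=1$ and the adjoint of multiplication
by $p_n$ is $p_n^\perp=tn\,\partial/\partial p_n$. For $r\ge1$, it projects onto
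the ring $\Lambda_r$ of symmetric polynomials in $z_1,\dots,z_r$. We write
$\ell(\lambda)$ for the length of a partition $\lambda$ and $[m^r]$ for the
sequence of $r$ entries equal to $m$. Sequences are added entrywise.

We use the following textbook properties of the monic Jack functions $P_\lambda$
with parameter $t$; see \cite[Chapter VI, Sections 4, 6, 7 and 10]{Mac} and
\cite[Theorem 3.1]{Sta}. They hold for every $t\notin\QQ_{\le0}$, as the
coefficients of the $P_\lambda$ have no poles there.
\begin{itemize}
\item[(J1)] The $P_\lambda$ form an orthogonal basis of $\Lambda$. Those with
$\ell(\lambda)>r$ project to $0$ in $\Lambda_r$, and the others project to a
basis.
\item[(J2)] We have $P_\lambda(z\cup y)=\sum_\nu P_\nu(z)P_{\lambda/\nu}(y)$. The
skew function $P_{\lambda/\nu}$ is homogeneous of degree $|\lambda|-|\nu|$,
vanishes unless $\nu\subseteq\lambda$, and equals $P_\lambda$ when $\nu$ is
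empty.
\item[(J3)] The product $e_jP_\mu$ is a linear combination of those $P_\lambda$
for which $\lambda$ is obtained from $\mu$ by adding $j$ boxes in distinct rows.
In $\Lambda_r$, we have $e_rP_\mu=P_{\mu+[1^r]}$ for $\ell(\mu)\le r$.
\item[(J4)] In $\Lambda_r$, we have $DP_\lambda=d_\lambda P_\lambda$ for
$\ell(\lambda)\le r$, where $\partial_i=\partial/\partial z_i$ and
\[
  D=t\sum_{i=1}^r(z_i\partial_i)^2
    +\sum_{1\le i<j\le r}\frac{z_i+z_j}{z_i-z_j}(z_i\partial_i-z_j\partial_j),
  \qquad
  d_\lambda=t\sum_{i=1}^r\lambda_i^2+\sum_{1\le i<j\le r}(\lambda_i-\lambda_j).
\]
\end{itemize}

Let $\Lambda_r^\pm=\Lambda_r[e_r^{-1}]$ be the ring of symmetric Laurent
polynomials. It contains $p_n=\sum_iz_i^n$ for all $n\in\ZZ$, with $p_0=r$. It
has an involution $f\mapsto\bar f$, given by $z_i\mapsto z_i^{-1}$, which
commutes with $D$. Setting $P_\lambda=e_r^{-m}P_{\lambda+[m^r]}$, for large $m$,
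gives a basis of $\Lambda_r^\pm$ indexed by the weakly decreasing
$\lambda\in\ZZ^r$. Property (J4) extends to this basis, because conjugation by
$e_r^m$ shifts each $z_i\partial_i$ by $m$. Since $p_{-1}=e_{r-1}/e_r$, property
(J3) shows that $p_{-1}P_\lambda$ involves only those $P_\mu$ for which $\mu$ is
obtained by lowering one entry of $\lambda$ by $1$.

Finally, let $X_n=\sum_iz_i^{n+1}\partial_i$, so that $X_np_j=jp_{n+j}$ and
$X_ne_r=p_ne_r$. For $n\ne0$, put $q_n=\frac1nD(p_n)$. The Leibniz rule gives the
operator identity
\begin{equation}\label{eq:Dp}
  [D,p_n]=n(2tX_n+q_n).
\end{equation}
For $n>0$, we have
$(z_i+z_j)(z_i^n-z_j^n)/(z_i-z_j)=z_i^n+z_j^n+2\sum_{m=1}^{n-1}z_i^mz_j^{n-m}$.
Summing over $i<j$ gives
\begin{equation}\label{eq:q}
  q_n=\bigl(r+(t-1)n\bigr)p_n+\sum_{m=1}^{n-1}p_mp_{n-m},\qquad
  q_{-n}=-\overline{q_n}\qquad(n>0).
\end{equation}

\section{The one-box identity}\label{sec:B}

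The box in row $i$ and column $j$ of a Young diagram has content
$c=(j-1)t-(i-1)$. For a partition with $\ell(\lambda)\le r$, the coefficient that
appears in \cite{RSW} is
\begin{equation}\label{eq:b}
  b_\lambda(r)=\prod_{\text{boxes of }\lambda}\frac{c+r}{c+r+t-1}.
\end{equation}
No numerator or denominator vanishes, since $i\le r$ and $t\notin\QQ_{\le0}$. We
define a linear map
\begin{equation}
  B\colon\Lambda_r^\pm\to\Lambda,\qquad
  BP_\lambda=\begin{cases}
    b_\lambda(r)P_\lambda&\text{if }\lambda_r\ge0,\\
    0&\text{if }\lambda_r<0.
  \end{cases}
\end{equation}
By (J1), the number $\ip{g,Bf}$ depends only on the image of $g\in\Lambda$ in
$\Lambda_r$. We thus obtain a pairing $\ip{g,f}_r=\ip{g,Bf}$ of $\Lambda_r$ with
$\Lambda_r^\pm$. It is diagonal in the Jack bases, so
\begin{equation}\label{eq:Dadj}
  \ip{Dg,f}_r=\ip{g,Df}_r.
\end{equation}
We claim that, for all $n\ge1$,
\begin{equation}\label{eq:key}
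  \ip{p_ng,f}_r=\ip{g,p_{-n}f}_r,\qquad\text{or equivalently}\qquad
  p_n^\perp B=Bp_{-n}.
\end{equation}

First take $n=1$, $g=P_\mu$ and $f=P_\lambda$. Let $\psi$ be the coefficient of
$P_\lambda$ in $p_1P_\mu$, and let $\phi$ be that of $P_\mu$ in
$p_{-1}P_\lambda$. Both sides of \eqref{eq:key} vanish unless $\lambda$ is a
partition obtained from $\mu$ by adding one box. In that case, we must show that
\begin{equation}\label{eq:onebox}
  b_\lambda(r)\,\psi\,\ip{P_\lambda,P_\lambda}=b_\mu(r)\,\phi\,\ip{P_\mu,P_\mu}.
\end{equation}
If the added box has content $c$, then $d_\lambda-d_\mu=2c+r+t-1$. By
\eqref{eq:Dp} and \eqref{eq:q},
\begin{equation}\label{eq:Dp1}
  [D,p_{\pm1}]=(r+t-1)p_{\pm1}\pm2tX_{\pm1}.
\end{equation}
Hence the coefficient of $P_\lambda$ in $(tX_1+rp_1)P_\mu$ is $(c+r)\psi$, and
that of $P_\mu$ in $tX_{-1}P_\lambda$ is $(c+r+t-1)\phi$. On the other hand,
$X_{\pm1}p_j=jp_{j\pm1}$ shows that the operators $tX_1+rp_1$ and $tX_{-1}$ on
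$\Lambda_r$ are induced by the operators
\[
  rp_1+\sum_{j\ge1}p_{j+1}p_j^\perp\qquad\text{and}\qquad
  rp_1^\perp+\sum_{j\ge1}p_jp_{j+1}^\perp
\]
on $\Lambda$. These are adjoint to one another, so
\[
  (c+r)\,\psi\,\ip{P_\lambda,P_\lambda}=(c+r+t-1)\,\phi\,\ip{P_\mu,P_\mu}.
\]
By \eqref{eq:b}, this is exactly \eqref{eq:onebox}.

For general $n$, note that \eqref{eq:Dp1} gives
\[
  \bigl[[D,p_{\pm1}],p_{\pm n}\bigr]=2tn\,p_{\pm(n+1)}.
\]
If \eqref{eq:key} holds for $1$ and $n$, then these two double commutators are
adjoint under $\ip{\cdot,\cdot}_r$, by \eqref{eq:Dadj}. This proves
\eqref{eq:key} by induction.

We need one consequence. Let $\varepsilon(f)=\ip{1,f}_r$. This is the constant
term of $Bf$, and also the coefficient of $P_0=1$ in the Jack expansion of $f$.
As $t\notin\QQ_{\le0}$, the eigenvalue $d_\lambda$ vanishes only for $\lambda=0$.
Therefore
\begin{equation}\label{eq:split}
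  \Lambda_r^\pm=\CC\oplus D\Lambda_r^\pm,
\end{equation}
and $\varepsilon$ is the projection onto the first summand. The involution
preserves both summands, so $\varepsilon(\bar f)=\varepsilon(f)$.

The power sums generate $\Lambda_r$, so \eqref{eq:key} gives
$\ip{g,f}_r=\varepsilon(\bar gf)$. For $n<0$, equation \eqref{eq:Dadj} with
$g=p_{-n}$ thus reads $\varepsilon(p_nDf)=n\,\varepsilon(q_nf)$. Substituting
this and \eqref{eq:Dp} into $\varepsilon\bigl(D(p_nf)\bigr)=0$, we obtain
\begin{equation}\label{eq:loop}
  \varepsilon(tX_nf+q_nf)=0,\qquad f\in\Lambda_r^\pm.
\end{equation}
The involution sends $tX_nf+q_nf$ to $-(tX_{-n}\bar f+q_{-n}\bar f)$, so
\eqref{eq:loop} holds for all $n\ne0$.

\section{Explicit construction of $\W_N$ singular vectors}\label{sec:main}

As in \cite{RSW}, we identify each Fock space with $\Lambda^{\otimes(N-1)}$, in
alphabets $y^1,\dots,y^{N-1}$, by means of the algebra isomorphism
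$\rho_+\colon p_n(y^l)\mapsto a^l_{-n}/\alpha_+$. The positive modes then act as
\begin{equation}\label{eq:pos}
  h_n=\alpha_+\sum_l(h,a^l)\,p_n^\perp(y^l),\qquad n>0.
\end{equation}

Fix a simple root $a=a^k$, integers $r\ge1$ and $s\in\ZZ$, and weights
$\zeta,\zeta'$ with
\begin{equation}\label{eq:wts}
  (a,\zeta)=(1-r)\alpha_++(1-s)\alpha_-,\qquad\zeta'=\zeta+r\alpha_+a.
\end{equation}
Let $\tau\colon\Lambda^{\otimes(N-1)}\to\Lambda^{\otimes(N-1)}\otimes\Lambda_r^\pm$
be the substitution $p_n(y^l)\mapsto p_n(y^l)-(a^l,a)p_n(z)$. Let $B^k$ be the
map in the opposite direction given by $v\otimes f\mapsto v\cdot(Bf)(y^k)$. For
$f\in\Lambda_r^\pm$, we define
\begin{equation}\label{eq:S}
  S_f\colon\F_\zeta\to\F_{\zeta'},\qquad S_fv=B^k\bigl(e_r^{-s}f\,\tau(v)\bigr).
\end{equation}
In particular, $\bra{\zeta'}S_f\ket{\zeta}=\varepsilon(e_r^{-s}f)$. The map that
we want is $S_1$, but it is easier to treat all $f$ together. We claim that
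\begin{align}
  [h_j,S_f]&=\alpha_+(h,a)\,S_{p_{-j}f},&&h\in\hh,\ j\in\ZZ,\label{eq:hS}\\
  [L^k_n,S_f]&=S_{X_{-n}f},&&n\ne0.\label{eq:LS}
\end{align}

For $j<0$, equation \eqref{eq:hS} restates the definition of $\tau$. For $j=0$,
it follows from \eqref{eq:wts} and $p_0=r$. For $j>0$, the derivation
\eqref{eq:pos} commutes with the translation $\tau$, and its action on the extra
factor produced by $B^k$ is given by \eqref{eq:key}.

To prove \eqref{eq:LS}, fix $n\neq0$ and put $E_f=[L^k_n,S_f]-S_{X_{-n}f}$. We
shall apply (F1) to the space of these maps. The commutator $[a_j,L^k_n]$ is
$ja_{n+j}$ plus a scalar that is the same on every Fock space. The Jacobi
identity and \eqref{eq:hS} therefore give
\[
  [a_j,E_f]
  =2\alpha_+\bigl(jS_{p_{-n-j}f}+[L^k_n,S_{p_{-j}f}]-S_{p_{-j}X_{-n}f}\bigr)
  =2\alpha_+E_{p_{-j}f}.
\]
Moreover, $[h_j,E_f]=0$ if $(h,a)=0$. It thus suffices to show that
$\bra{\zeta'}E_f\ket{\zeta}=0$.

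For $m>0$, we have $L^k_m\ket{\zeta}=0$ and $\bra{\zeta'}L^k_{-m}=0$, while
\eqref{eq:L} and \eqref{eq:wts} give
\begin{align*}
  \bra{\zeta'}L^k_m&=\bra{\zeta'}\Bigl(\frac14\sum_{j=1}^{m-1}a_ja_{m-j}
     +\frac{\alpha_+}{2}\bigl(r+(t-1)m+st\bigr)a_m\Bigr),\\
  L^k_{-m}\ket{\zeta}&=\Bigl(\frac14\sum_{j=1}^{m-1}a_{-j}a_{j-m}
     -\frac{\alpha_+}{2}\bigl(r+(t-1)m-st\bigr)a_{-m}\Bigr)\ket{\zeta}.
\end{align*}
Between $\bra{\zeta'}$ and $\ket{\zeta}$, equation \eqref{eq:hS} says that a
positive mode $a_j$ on the left of $S_f$ multiplies $f$ by $2\alpha_+p_{-j}$, and
that a negative mode $a_{-j}$ on the right multiplies $f$ by $-2\alpha_+p_j$.
Comparing with \eqref{eq:q}, and then using \eqref{eq:loop}, we find for either
sign of $n$ that
\begin{align*}
  \bra{\zeta'}[L^k_n,S_f]\ket{\zeta}
  &=\varepsilon\bigl((sp_{-n}-t^{-1}q_{-n})\,e_r^{-s}f\bigr)
   =\varepsilon\bigl((sp_{-n}+X_{-n})(e_r^{-s}f)\bigr)\\
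  &=\varepsilon\bigl(e_r^{-s}X_{-n}f\bigr)
   =\bra{\zeta'}S_{X_{-n}f}\ket{\zeta}.
\end{align*}
This proves \eqref{eq:LS}.

Now take $f=1$. By \eqref{eq:LS}, the map $S_1$ commutes with $L^k_n$ for
$n\ne0$, hence also with $L^k_0=\frac12[L^k_1,L^k_{-1}]$. By \eqref{eq:hS} and
(F2), \emph{$S_1$ is a $\W_N$-module homomorphism}. We denote it by $S^k_{r,s}$.
For $r=0$, we let $S^k_{0,s}$ be the identity.

It remains to compose these maps. Given $\mathbf{r}\in\ZZ_{\ge0}^{N-1}$ and
$\mathbf{s}\in\ZZ^{N-1}$, put $r_0=r_N=0$ and
\begin{equation}\label{eq:etatheta}
\begin{aligned}
  \eta&=\sum_{k=1}^{N-1}\bigl((1-r_k+r_{k+1})\alpha_++(1-s_k)\alpha_-\bigr)\omega_k,\\
  \theta&=\sum_{k=1}^{N-1}\bigl((1+r_k-r_{k-1})\alpha_++(1-s_k)\alpha_-\bigr)\omega_k
        =\eta+\alpha_+\sum_{k=1}^{N-1}r_ka^k.
\end{aligned}
\end{equation}
These are the weights $\eta^+_{\mathbf{r},\mathbf{s}}$ and
$\theta^+_{\mathbf{r},\mathbf{s}}$ of \cite{RSW}. For each $k$, the weight
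$\zeta=\eta+\alpha_+\sum_{l>k}r_la^l$ satisfies \eqref{eq:wts} with
$(r,s)=(r_k,s_k)$. We therefore have a $\W_N$-module homomorphism
\begin{equation}\label{eq:comp}
  S=S^1_{r_1,s_1}\cdots S^{N-1}_{r_{N-1},s_{N-1}}\colon\F_\eta\to\F_\theta.
\end{equation}

Suppose that every $s_k\le0$, and let $R_k=[(-s_k)^{r_k}]$. The rightmost factor
of $S$ sends $1$ to $b_{R_{N-1}}(r_{N-1})P_{R_{N-1}}(y^{N-1})$. For $k<N-1$, the
substitution $\tau$ replaces $y^{k+1}$ by $y^{k+1}\cup z$ and fixes the later
alphabets. If $v$ depends only on those later alphabets, then (J2), (J3) and the
definition of $B$ give
\[
  S^k_{r_k,s_k}\bigl(P_\lambda(y^{k+1})\,v\bigr)
  =\sum_{\ell(\nu)\le r_k}b_{\nu+R_k}(r_k)\,P_{\nu+R_k}(y^k)\,
   P_{\lambda/\nu}(y^{k+1})\,v.
\]
This also holds, trivially, when $r_k=0$. Applying it for $k=N-2,\dots,1$ in
turn, we arrive at
\begin{equation}\label{eq:main}
  S\ket{\eta}
  =\sum_{\substack{\nu_2,\dots,\nu_{N-1}\\ \ell(\nu_{k+1})\le r_k}}\
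   \prod_{k=1}^{N-1}b_{\nu_{k+1}+R_k}(r_k)\,
   \rho_+\Bigl(P_{(\nu_{k+1}+R_k)/\nu_k}(y^k)\Bigr)\ket{\theta},
\end{equation}
where $\nu_1$ and $\nu_N$ are empty. The sum is finite, because a non-zero
summand has $\nu_k\subseteq\nu_{k+1}+R_k$ for all $k$.

As in \cite{RSW}, non-vanishing follows from degrees. A summand has total degree
$|\nu_{k+1}|+|R_1|+\dots+|R_k|$ in $y^1,\dots,y^k$. The summand with every
$\nu_k$ empty is thus the only one of its multidegree, and it is the non-zero
product $\prod_kb_{R_k}(r_k)P_{R_k}(y^k)$. We have proved the main result of
\cite{RSW}.

\begin{thm}
Let $N\ge2$, $t\in\CC\setminus\QQ_{\le0}$, $\mathbf{r}\in\ZZ_{\ge0}^{N-1}$ and
$\mathbf{s}\in\ZZ_{\le0}^{N-1}$, and define $\eta$ and $\theta$ by
\eqref{eq:etatheta}. The right-hand side of \eqref{eq:main} is non-zero and is
the image of $\ket{\eta}$ under a $\W_N$-module homomorphism
$\F_\eta\to\F_\theta$. It is therefore a singular vector of $\F_\theta$, of grade
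$-\sum_kr_ks_k$, with the same $\W_N$ highest weight as $\ket{\eta}$.
\end{thm}

The formulae of \cite[Sections 5 and 7]{RSW} are \eqref{eq:main} with the common
non-zero factor $b_{R_{N-1}}(r_{N-1})$ removed. Interchanging $\alpha_+$ and
$\alpha_-$ fixes $\alpha_0$ and replaces $t$ by $1/t$, so the theorem also gives
their second family of singular vectors.

\section{An example}\label{sec:ex}

Take $N=3$, $r_1=r_2=1$ and $s_1=s_2=-1$. Each step involves a single variable
$z$, and
\[
  Bz=\frac{p_1}{t},\qquad
  Bz^2=\frac{1+t}{2t^2}\,P_{[2]}=\frac{p_1^2+tp_2}{2t^2}.
\]
The first step sends $1$ to $p_1(y^2)/t$. The second replaces $p_1(y^2)$ by
$p_1(y^2)+z$, multiplies by $z$ and applies $B$ in the alphabet $y^1$. The result
is
\[
  S\ket{\eta}=\frac1t\Bigl(a^1_{-1}a^2_{-1}+\frac{1}{2t}a^1_{-1}a^1_{-1}
   +\frac{\alpha_+}{2}a^1_{-2}\Bigr)\ket{\theta}.
\]
For $t=4/5$ and $\alpha_+=\sqrt5/2$, the coefficients in the bracket are $1$,
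$5/8$ and $\sqrt5/4$. This agrees with \cite[Section 6.1]{RSW}.

\section{Comparison with screening operators}\label{sec:scr}

The proof of the theorem is complete. In \cite{RSW}, however, the vector
\eqref{eq:main} is also presented as the value of a screening operator on
$\ket{\eta}$. We finish by deducing this statement. The cycles of \cite{TK} enter
here only because they are part of the definition of that operator.

Let $G=\prod_{i\ne j}(1-z_i/z_j)^{1/t}$ and consider the functional
\[
  I(f)=\int_{\Gamma}G\,f\,\frac{dz_1\cdots dz_r}{z_1\cdots z_r},\qquad
  f\in\Lambda_r^\pm,
\]
where $\Gamma$ is a twisted cycle normalised by $I(1)=1$. Up to a phase that is
suppressed there, the screening operator of \cite{RSW} is a composite of maps
$\F_\zeta\to\F_{\zeta'}$, one for each simple root $a$, ordered as in
\eqref{eq:comp}. With the weight shift understood, each is the case $f=1$ of
\[
  \widetilde S_f=I\Bigl(\bar f\,e_r^{s}
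   \exp\Bigl(\alpha_+\sum_{m\ge1}\frac{a_{-m}p_m(z)}{m}\Bigr)
   \exp\Bigl(-\alpha_+\sum_{m\ge1}\frac{a_mp_{-m}(z)}{m}\Bigr)\Bigr).
\]
Since $G\,Df=t\sum_iz_i\partial_i(G\,z_i\partial_if)$, Stokes' theorem gives
$I(Df)=0$. Hence $I=\varepsilon$, by \eqref{eq:split}, and so
\[
  \bra{\zeta'}\widetilde S_f\ket{\zeta}=\varepsilon(e_r^s\bar f)
  =\varepsilon(e_r^{-s}f)=\bra{\zeta'}S_f\ket{\zeta}.
\]
The Heisenberg relations show that the $\widetilde S_f$ satisfy \eqref{eq:hS}.
Applying (F1) to the differences $\widetilde S_f-S_f$, we conclude that
$\widetilde S_f=S_f$. The screening operator of \cite{RSW} is therefore the map
\eqref{eq:comp}, for every $\mathbf{s}\in\ZZ^{N-1}$. When
$\mathbf{s}\in\ZZ_{\le0}^{N-1}$, its value on $\ket{\eta}$ is \eqref{eq:main}.

\begin{thebibliography}{99}

\bibitem{AMOS2} H.~Awata, Y.~Matsuo, S.~Odake and J.~Shiraishi,
Collective field theory, Calogero--Sutherland model and generalized matrix models,
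\emph{Phys. Lett. B} 347 (1995), 49--55.

\bibitem{AMOS} H.~Awata, Y.~Matsuo, S.~Odake and J.~Shiraishi,
Excited states of the Calogero--Sutherland model and singular vectors of the $W_N$
algebra, \emph{Nucl. Phys. B} 449 (1995), 347--374, arXiv:hep-th/9503043.

\bibitem{CJ} W.~Cai and N.~Jing,
Applications of Laplace--Beltrami operator for Jack polynomials,
\emph{European J. Combin.} 33 (2012), 556--571, arXiv:1101.5544.

\bibitem{FL} V.~Fateev and S.~Lukyanov,
The models of two-dimensional conformal quantum field theory with $Z_n$ symmetry,
\emph{Int. J. Mod. Phys. A} 3 (1988), 507--520.

\bibitem{FB} E.~Frenkel and D.~Ben-Zvi,
\emph{Vertex Algebras and Algebraic Curves}, 2nd ed.,
American Mathematical Society, 2004.

\bibitem{Kac} V.~Kac, \emph{Infinite-Dimensional Lie Algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem{Las} M.~Lassalle, A positivity conjecture for Jack polynomials,
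\emph{Math. Res. Lett.} 15 (2008), 661--681, arXiv:math/0703487.

\bibitem{Mac} I.~Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{MO} D.~Maulik and A.~Okounkov, Quantum groups and quantum cohomology,
\emph{Ast\'erisque} 408 (2019), arXiv:1211.1287.

\bibitem{MY} K.~Mimachi and Y.~Yamada,
Singular vectors of the Virasoro algebra in terms of Jack symmetric polynomials,
\emph{Comm. Math. Phys.} 174 (1995), 447--455.

\bibitem{RSW} D.~Ridout, S.~Siu and S.~Wood,
Singular vectors for the $W_N$ algebras,
\emph{J. Math. Phys.} 59 (2018), 031701, arXiv:1711.10804.

\bibitem{SV} A.~Sergeev and A.~Veselov, Jack--Laurent symmetric functions,
\emph{Proc. London Math. Soc.} 111 (2015), 63--92, arXiv:1310.2462.

\bibitem{Sta} R.~Stanley,
Some combinatorial properties of Jack symmetric functions,
\emph{Adv. Math.} 77 (1989), 76--115.

\bibitem{TK} A.~Tsuchiya and Y.~Kanie,
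Fock space representations of the Virasoro algebra: intertwining operators,
\emph{Publ. Res. Inst. Math. Sci.} 22 (1986), 259--327.

\bibitem{TW} A.~Tsuchiya and S.~Wood,
On the extended $W$-algebra of type $\mathfrak{sl}_2$ at positive rational level,
\emph{Int. Math. Res. Not.} (2015), 5357--5435, arXiv:1302.6435.

\end{thebibliography}

\end{document}
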